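\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{^{\downarrow}}

\title{Near-Optimal Fair Shares Without Obvious Manipulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which guarantees can be promised to strategic agents who divide indivisible goods without money. A share promises each agent a value that depends on her own report. It is \emph{self-maximizing} if no misreport improves the worst bundle that the promise allows. Babaioff and Feige asked for the largest fraction of the maximin share (MMS) that a feasible, self-maximizing and polynomial-time computable share can guarantee under additive valuations. Their ratio of $\frac{2n}{3n-1}$ has remained the best known for general $n$. We show that the supremum of the achievable ratios equals the best MMS approximation that exists when both incentives and computation are ignored. Our main result is a black-box reduction that turns any feasible ratio $\alpha$ into such a share with ratio $(1-\eps)\alpha$. Known existence theorems then give $7/9-\eps$ for every $n$, $11/12-\eps$ for three agents, and $1-\eps$ for all sufficiently large $n$. We also obtain a deterministic polynomial-time mechanism that is not obviously manipulable and guarantees $7/9-\eps$ of the MMS. The reduction extends to chores and to unequal entitlements. It cannot extend to submodular valuations: there, computing a feasible self-maximizing share with a constant ratio takes exponentially many value queries, even for two agents.
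\end{abstract}

\section{Introduction}

We study the division of $m$ indivisible goods among $n$ agents whose additive valuations are private. The standard benchmark for what an agent deserves is her maximin share (MMS)~\cite{Bud11}. It cannot always be given to everyone~\cite{KPW18}, but $7/9$ of it can~\cite{HZ25}, and the achievable fraction tends to $1$ as $n$ grows~\cite{FG26}. Truthful mechanisms do much worse. A deterministic one that allocates all items guarantees only an $O(1/m)$ fraction to two agents~\cite{ABCM17}, and a randomized one cannot guarantee more than $9/10$ ex-post for any $n$~\cite{BFr26}.

A weaker requirement is that lying should not improve an agent's \emph{worst case}. This is one half of non-obvious manipulability (NOM)~\cite{TM20}. Babaioff and Feige~\cite{BF22} impose it on the fairness guarantee itself, and call a share that satisfies it self-maximizing. The promise of a fixed fraction of the MMS fails this test. Suppose that one of two agents has item values $(3,2,1)$ and is promised $2/3$ of her MMS. If she is honest, she may be given only the second item, which is worth $2$. If she reports $(2,1,1)$, every bundle that keeps the promise is truly worth at least $3$.

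Any feasible share can be repaired, by giving each agent the guarantee of her best misreport~\cite{BF22}. However, this requires optimizing over all reports, and an agent who cannot compute her share cannot check that she received it. For shares computable in polynomial time, Babaioff and Feige achieve a $\frac{2n}{3n-1}$ fraction of the MMS. They leave open the problem of finding the largest fraction achievable by a share that is feasible, self-maximizing and polynomial-time computable~\cite[Section 1.2]{BF22}. In this paper we show that the last two requirements cost an arbitrarily small amount.

\subsection{Our Contribution}

Let $\rho_n$ be the largest ratio such that every additive instance with $n$ agents has a $\rho_n$-MMS allocation. No feasible share guarantees a larger fraction. Our main result (Theorem~\ref{thm:main}) is a black-box reduction that matches this bound up to any fixed $\eps>0$, with a share that is self-maximizing and computable in polynomial time. Hence the supremum in the question of Babaioff and Feige is $\rho_n$ for each $n$, and $\inf_n\rho_n$ if one ratio must serve all $n$ (Corollary~\ref{cor:opt}). The share itself uses only the \emph{existence} of approximate MMS allocations. An algorithm that finds such allocations also finds, in one call, an allocation that gives everyone her share.

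Our starting point is the reduction of Psomas and Verma~\cite{PV22} from NOM mechanisms to algorithms for envy-freeness up to one item (EF1). They identify a report with the set of outcomes that it leaves possible. They make every outcome in this set occur, and they show by an exchange argument that the honest set has the best worst element. For approximate MMS the last statement is false, as the example above shows, so we design new sets for which it is true. We fix a list of proxy valuations, called \emph{templates}, and assign each agent the template whose worst acceptable bundle is best for her. An exchange argument shows that she gains nothing by placing a template on the items in a dishonest order (Lemma~\ref{lem:swap}). The difficulty is that the best template must be found \emph{exactly}, so the list has to be short, and yet it has to serve every valuation. Rounding the values alone gives a list of quasi-polynomial length. We reach polynomial length by also rounding the \emph{ranks} of small items (Lemmas~\ref{lem:count} and~\ref{lem:round}).

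We then turn these shares into mechanisms. We obtain deterministic polynomial-time NOM mechanisms that guarantee $7/9-\eps$ of the MMS in general, and $\rho_n-\eps$ for every fixed $n$ (Section~\ref{sec:mech}). The reduction also applies to chores, and to the AnyPrice share (APS) under unequal entitlements (Section~\ref{sec:ext}). Finally, we show that it has no analogue for submodular valuations (Section~\ref{sec:sub}). For two submodular agents, a feasible share with ratio $1/2$ can be computed with $m$ value queries, but a self-maximizing one with any constant ratio needs $2^{\Omega(m)}$ queries.

We do not determine the numerical value of $\rho_n$, which is the central open problem on MMS without incentives. We also do not decide whether the supremum is attained for $n\ge3$. For $n=2$ it is not attained unless $\mathrm{P}=\mathrm{NP}$~\cite{BF22}. The degree of our polynomial running time grows as $\eps$ shrinks.

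\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
Setting & \cite{BF22} & This paper\\ \hline\hline
Goods, every $n$ & $\frac{2n}{3n-1}$ & $\rho_n-\eps\ \ge\ 7/9-\eps$ \ [Corollary~\ref{cor:opt}]\\ \hline
Goods, $n=3$ & $4/5$ & $11/12-\eps$ \ [Corollary~\ref{cor:opt}]\\ \hline
Goods, large $n$ & tends to $2/3$ & $1-\eps$ \ [Corollary~\ref{cor:opt}]\\ \hline
Chores & & $13/11+\eps$ \ [Theorem~\ref{thm:chores}]\\ \hline
Goods, unequal entitlements & & $3/5-\eps$ of the APS \ [Theorem~\ref{thm:aps}]\\ \hline
Submodular goods, fixed $n$ & & at most $O(\sqrt{\log m/m})$ \ [Theorem~\ref{thm:sub}]\\ \hline
\end{tabular}
\caption{Ratios of feasible, self-maximizing and polynomial-time computable shares.}
\end{table}

\subsection{Related work}

The closest work is~\cite{BF22}. Its polynomial-time shares are \emph{ordinal maximin shares}, which optimize over a restricted family of partitions of the ranked items. Besides the general ratio above, they achieve $4/5$ for $n\le4$ and $1-\eps$ for $n=2$. Beyond two agents, their feasibility is proved by an argument specific to the family. We optimize over a family of valuations instead, so feasibility is inherited from any existence theorem. Feige~\cite{Fei25} introduces the residual maximin share, which is feasible, self-maximizing and at least $2/3$ of the MMS, but NP-hard to compute. Shares for unequal entitlements are studied in~\cite{BEF21,BF25}.

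Troyan and Morrill~\cite{TM20} introduce NOM. It has been applied to cake-cutting~\cite{OS22}, and to EF1 and Pareto efficient allocations of indivisible goods~\cite{PV22}. EF1 implies only a $1/n$ fraction of the MMS. Under the stronger requirement of truthfulness in expectation, a constant fraction is achievable~\cite{MTW26}, but the fraction is at most $6/7$ for three agents and at most $9/10$ in general~\cite{BFr26}.

Ignoring incentives, it is known that $\rho_n\ge7/9$, with a polynomial-time algorithm~\cite{HZ25}, that $\rho_3\ge11/12$~\cite{FN22}, and that $\rho_4\le20/21$~\cite{EG26}. Feige and Grinberg~\cite{FG26} prove that $\rho_n\to1$; as reported in~\cite{BFr26}, this was also shown independently by Lin, Liu, Tao, Wu and Zhang.

Several of our tools are borrowed. Exact optimization over a restricted range is the principle behind maximal-in-range mechanisms, e.g.~\cite{DN10}. The separation of large and small items comes from approximation schemes for scheduling~\cite{HS87,Woe97}. Flattening a monotone sequence on geometrically growing blocks goes back to Birg\'e~\cite{Bir87}, and similar polynomial-size families of sorted vectors appear in ordered optimization~\cite{CS19}. The fact that aligned rankings are extremal is also used in~\cite{BL16,BF22}.

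\section{Preliminaries}

There is a set $M=[m]$ of items and a set $[n]$ of $n\ge2$ agents, where $[k]=\{1,\dots,k\}$.

\paragraph{Allocations and preferences}
A \emph{bundle} is a subset of $M$, and an \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles. Except in Section~\ref{sec:sub}, a valuation is a vector $v\in\mathbb{R}_{\ge0}^m$, with $v(S)=\sum_{j\in S}v_j$. Inputs to algorithms are rational. We write $v\dn$ for $v$ sorted in non-increasing order. We use $v$ for true valuations and $b$ for reports.

\paragraph{Notions of fairness}
The maximin share of $v$ is $\MMS(v)=\max_{(P_1,\dots,P_n)}\min_k v(P_k)$, where the maximum is over allocations. An allocation is $\alpha$-MMS if every agent gets at least $\alpha$ times her maximin share. We let $\rho_n$ be the largest $\alpha\le1$ for which such an allocation exists in every additive instance with $n$ agents.

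Following~\cite{BF22}, a \emph{share} assigns to each valuation $v$, given $n$, a number $s(v)\le v(M)$ that does not change when the items are renamed. The \emph{acceptable} bundles are $\Acc(v)=\{S: v(S)\ge s(v)\}$. An allocation is acceptable if every agent's bundle is acceptable to her. A share is \emph{feasible} if every profile has an acceptable allocation. It is \emph{$\rho$-dominating} if $s(v)\ge\rho\cdot\MMS(v)$ for all $v$. For feasible shares, this is equivalent to being at least $\rho$ times every other feasible share~\cite[Proposition 6]{BF22}. By definition, a feasible $\rho$-dominating share has $\rho\le\rho_n$.

\paragraph{Notions of incentive compatibility}
We use one notion for shares and one for mechanisms. A mechanism $\cM$ maps reports to an allocation, and $\cM_i$ denotes the bundle of agent $i$.

\begin{definition}[Self-maximizing~\cite{BF22}]
A share is \emph{self-maximizing} if, for all valuations $v$ and $b$,
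\[\min_{S\in\Acc(v)}v(S)\ \ge\ \min_{S\in\Acc(b)}v(S).\]
\end{definition}

\begin{definition}[Not obviously manipulable~\cite{TM20}]\label{def:nom}
A mechanism $\cM$ is \emph{NOM} if, for every agent $i$ and all $v$ and $b$,
\begin{enumerate}
\item[(1)] $\min_{b_{-i}}v(\cM_i(v,b_{-i}))\ge\min_{b_{-i}}v(\cM_i(b,b_{-i}))$, and
\item[(2)] $\max_{b_{-i}}v(\cM_i(v,b_{-i}))\ge\max_{b_{-i}}v(\cM_i(b,b_{-i}))$.
\end{enumerate}
\end{definition}

\section{Self-Maximizing Shares}\label{sec:main}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$. Let $\alpha=\alpha(n)\in(0,\rho_n]$ be rational and computable in polynomial time. For additive valuations, there is a share that is feasible, self-maximizing, $(1-\eps)\alpha$-dominating and computable in polynomial time. An acceptable allocation can be found in polynomial time with one call to any algorithm for $\alpha$-MMS allocations. For fixed $n$, no such algorithm is needed.
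\end{theorem}

The theorem answers the question of~\cite{BF22} as follows.

\begin{corollary}\label{cor:opt}
For every $\eps>0$ there is a feasible, self-maximizing and polynomial-time computable share that is $(\rho_n-\eps)$-dominating for all $n$ simultaneously. No feasible share is better than $\rho_n$-dominating. In particular, the ratio is at least $7/9-\eps$ for all $n$, at least $11/12-\eps$ for $n=3$, and at least $1-2\eps$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
We may assume that $\eps<1$ is rational. By~\cite{FG26}, there is an $n_0$ such that $\rho_n\ge1-\eps/2$ for all $n\ge n_0$. Set $\alpha(n)=1-\eps/2$ for these $n$. For each of the finitely many $n<n_0$, fix a positive rational $\alpha(n)\in[\rho_n-\eps/2,\rho_n]$. Theorem~\ref{thm:main} with error $\eps/2$ gives the ratio $(1-\eps/2)\alpha(n)\ge\rho_n-\eps$. The numerical bounds follow from~\cite{HZ25,FN22,FG26}.
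\end{proof}

\subsection{The Reduction}

Let $q=\lceil7/\eps\rceil$ and $\gamma=1+1/q$. We round both values and ranks to the integer grid $\Gamma=\{y_0,y_1,\dots\}$, where
\[y_0=0,\qquad y_{k+1}=y_k+1+\lfloor y_k/q\rfloor .\]
Note that
\begin{equation}\label{eq:grid}
\gamma y_k\ <\ y_{k+1}\ \le\ \gamma y_k+1 .
\end{equation}
For an integer $x\ge0$, let $\lfloor x\rfloor_\Gamma$ and $\lceil x\rceil_\Gamma$ be the nearest grid points weakly below and weakly above $x$. The right inequality in~\eqref{eq:grid} gives $\lfloor x\rfloor_\Gamma\ge x/\gamma$ and $\lceil x\rceil_\Gamma\le\gamma x$. Since $\gamma^q\ge2$, the left inequality shows that an interval $[a,a']$ with $a\ge1$ contains at most $1+q\log_2(a'/a)$ grid points. We call the sets $\{y_k+1,\dots,y_{k+1}\}$ \emph{blocks}.

\begin{definition}[Templates]
Let $w\in\Gamma^m$ be non-increasing with $w_1\le2qm$, and let $h$ be the number of its entries that exceed $m$. The first $h$ positions form the \emph{head}, and the others form the \emph{tail}. We call $w$ a \emph{template} if $w_{h+r}=w_{h+r'}$ whenever $r,r'\in[m-h]$ lie in the same block. The set of templates is denoted by $\cW$.
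\end{definition}

Each template comes with a threshold. Woeginger~\cite{Woe97} gives a deterministic polynomial-time approximation scheme for maximizing the minimum load on identical machines, that is, for the MMS of a single additive valuation. Running it on $w$ gives a number $\tilde\mu(w)$ with $(1-1/q)\MMS(w)\le\tilde\mu(w)\le\MMS(w)$. We set
\[\tau(w)=\alpha\cdot\tilde\mu(w).\]
Neither the templates nor their thresholds depend on any report.

For valuations $u,v$ and a number $\tau\le u(M)$, let
\[\varphi(u,\tau,v)=\min\{v(S): S\subseteq M,\ u(S)\ge\tau\}.\]
This is the worst true value of a bundle that reaches the threshold $\tau$ under $u$. Our share is
\begin{equation}\label{eq:share}
s(v)=\max_{w\in\cW}\ \varphi\big(w,\tau(w),v\dn\big).
\end{equation}
It depends only on $v\dn$ and lies between $0$ and $v(M)$, so it is indeed a share.

Given a report $b$, let $w$ attain the maximum in~\eqref{eq:share} for $b$. Place $w_j$ on the $j$-th most valuable item under $b$, breaking all ties in a fixed way. We call the resulting valuation $u^b$ the \emph{proxy} of $b$, and write $\tau^b=\tau(w)$. By construction,
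\begin{equation}\label{eq:proxy}
u^b(S)\ge\tau^b\quad\Longrightarrow\quad S\in\Acc(b).
\end{equation}
To allocate the items, the reduction replaces every report by its proxy and calls the $\alpha$-MMS algorithm on the proxies.

\paragraph{Establishing the main result}
We need three lemmas. The first shows that the maximum in~\eqref{eq:share} can be found exactly.

\begin{lemma}\label{lem:count}
There are $(m+1)^{O(q\log q)}$ templates. For fixed $q$, the share $s(b)$ and the proxy $u^b$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
The head is determined by the multiplicities of the grid values in $(m,2qm]$. There are at most $1+q\log_2(2q)$ such values, and each multiplicity is at most $m$.

Now fix the head, and let $L=|\Gamma\cap[m]|\le1+q\log_2m$. The tail meets at most $L+1$ blocks. It is determined by its values on these blocks, which form a non-increasing sequence over the $L+1$ numbers in $\Gamma\cap[0,m]$. The number of such sequences is at most $\binom{2L+1}{L}\le4^L\le4m^{2q}$. This proves the bound, and shows how to list $\cW$.

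For each template, computing $\varphi(w,\tau(w),b\dn)$ is a knapsack problem whose weights are integers with sum at most $2qm^2$. The standard dynamic program over total weights solves it exactly, with $O(qm^3)$ additions and comparisons.
\end{proof}

A misreport affects two things: which template is chosen, and how it is placed on the items. The maximum in~\eqref{eq:share} handles the first. The next lemma handles the second.

\begin{lemma}\label{lem:swap}
For all valuations $u,v$ and all $\tau\le u(M)$, we have $\varphi(u,\tau,v)\le\varphi(u\dn,\tau,v\dn)$.
\end{lemma}

\begin{proof}
Rename the items so that $v=v\dn$. Suppose that $j<k$ and $u_j<u_k$, and let $u'$ be $u$ with these two entries exchanged. Finitely many such exchanges sort $u$, so it suffices to show that $\varphi(u,\tau,v)\le\varphi(u',\tau,v)$.

Let $S$ attain $\varphi(u',\tau,v)$. If $j\in S$ and $k\notin S$, let $S'=(S\setminus\{j\})\cup\{k\}$. Then $u(S')=u'(S)\ge\tau$, and $v(S')\le v(S)$ because $v_k\le v_j$. In every other case $u(S)\ge u'(S)\ge\tau$, and we let $S'=S$. In both cases $\varphi(u,\tau,v)\le v(S')\le v(S)$.
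\end{proof}

The third lemma shows that, after scaling, every valuation lies above a template with almost the same maximin share. Rounding ranks can change the value of a particular bundle considerably. However, it nearly preserves the total value of the tail, and this lets us deal out the tail afresh.

\begin{lemma}\label{lem:round}
Let $v$ be non-increasing, with $\mu=\MMS(v)>0$. There is a template $w$ such that $w_j\le qm\,v_j/\mu$ for all $j$, and $\MMS(w)\ge(q-4)m$.
\end{lemma}

\begin{proof}
\emph{Rounding the values.} Let $x_j=\lfloor qm\cdot\min\{1,v_j/\mu\}\rfloor$ and $z_j=\lfloor x_j\rfloor_\Gamma$. Consider a bundle $S$ with $v(S)\ge\mu$. If it contains an item of value at least $\mu$, then $x(S)\ge qm$. Otherwise, each of its at most $m$ items loses less than $1$ in the rounding to integers. In both cases $x(S)\ge(q-1)m$, so $z(S)\ge(q-1)m/\gamma$. Since $1/\gamma\ge1-1/q$, we get
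\begin{equation}\label{eq:value}
v(S)\ge\mu\quad\Longrightarrow\quad z(S)/\gamma\ \ge\ qm(1-1/q)^3\ \ge\ (q-3)m .
\end{equation}

\emph{Rounding the ranks.} Let $h$ be the number of entries of $z$ that exceed $m$, and put $z_j=0$ for $j>m$. Define
\[w_j=z_j\quad(j\le h),\qquad w_{h+r}=z_{h+\lceil r\rceil_\Gamma}\quad(r\ge1).\]
Then $w_j=0$ for $j>m$, and $(w_1,\dots,w_m)$ is a template with head $[h]$. As $z$ is non-increasing, $w_j\le z_j\le qm\,v_j/\mu$ for all $j\in M$.

Let $t>0$ be real, say $y_k<t\le y_{k+1}$. By~\eqref{eq:grid}, $\gamma t>y_{k+1}-1$, so $\lceil\gamma t\rceil\ge y_{k+1}$. Therefore
\begin{equation}\label{eq:stretch}
w_{h+\lceil t\rceil}\ =\ z_{h+y_{k+1}}\ \ge\ z_{h+\lceil\gamma t\rceil}.
\end{equation}
Integrating over $t>0$ gives $w(M\setminus[h])\ge z(M\setminus[h])/\gamma$.

\emph{Dealing out the tail.} Let $(P_1,\dots,P_n)$ be a partition with $v(P_k)\ge\mu$ for all $k$. Write $a_k=z(P_k\cap[h])$ and $d_k=z(P_k\setminus[h])/\gamma$. By~\eqref{eq:value}, $a_k+d_k\ge(q-3)m$. The tail has total $w$-value at least $\sum_kd_k$.

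For $k=1,\dots,n$, start a bundle with $P_k\cap[h]$, whose $w$-value is $a_k$. Add unused tail items one at a time, for as long as its $w$-value is below $(q-4)m$. Each tail item is worth at most $m$. So a bundle that takes any tail item ends with value below $(q-3)m$, and bundle $k$ uses tail value at most $d_k$. By induction, tail value at least $d_k$ remains when bundle $k$ is started, and this is enough to complete it. We obtain $n$ disjoint bundles of $w$-value at least $(q-4)m$. Any leftover items can be added arbitrarily.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The share~\eqref{eq:share} is computable in polynomial time by Lemma~\ref{lem:count}. We verify the other properties in turn.

\emph{Self-maximization.} Let $v$ be the true valuation and $b$ a report, and let $w=(u^b)\dn$ be the template chosen for $b$. By~\eqref{eq:proxy}, Lemma~\ref{lem:swap} and~\eqref{eq:share}, in this order,
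\[\min_{S\in\Acc(b)}v(S)\ \le\ \varphi(u^b,\tau^b,v)\ \le\ \varphi(w,\tau(w),v\dn)\ \le\ s(v)\ \le\ \min_{S\in\Acc(v)}v(S).\]

\emph{Domination.} Let $\mu=\MMS(v)$. If $\mu=0$ there is nothing to prove. Otherwise, let $w$ be the template that Lemma~\ref{lem:round} gives for $v\dn$. Then $\tau(w)\ge\alpha(1-1/q)(q-4)m\ge\alpha(q-5)m$. Every $S$ with $w(S)\ge\tau(w)$ satisfies
\[v\dn(S)\ \ge\ \frac{\mu}{qm}\,w(S)\ \ge\ (1-5/q)\,\alpha\mu .\]
Hence $s(v)\ge(1-\eps)\alpha\mu$.

\emph{Feasibility.} Let $b_1,\dots,b_n$ be any reports. Their proxies are additive valuations and $\alpha\le\rho_n$, so the proxies have an $\alpha$-MMS allocation $A$. For every agent $i$,
\[u^{b_i}(A_i)\ \ge\ \alpha\cdot\MMS(u^{b_i})\ \ge\ \tau^{b_i}.\]
By~\eqref{eq:proxy}, $A$ is acceptable. One call to an $\alpha$-MMS algorithm finds such an allocation.

Finally, let $n$ be fixed. The vector of the agents' proxy values takes at most $(2qm^2+1)^n$ values. A dynamic program over the items lists all attainable vectors in polynomial time, and thus finds an allocation that meets all $n$ thresholds.
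\end{proof}

\section{Fair Mechanisms}\label{sec:mech}

A self-maximizing share compares promises, while NOM compares the outcomes of a specific algorithm. The two can differ if the algorithm never outputs some acceptable bundles. As in~\cite{PV22}, we close this gap by treating reports with zero values separately, so that the worst acceptable bundle can actually occur. A related observation appears in~\cite[Proposition 13]{BF22}.

We allow agent $i$ to have her own share $s_i$, which is useful for unequal entitlements. Let $\cM^*$ be a deterministic algorithm that always returns an acceptable allocation. Given reports $b_1,\dots,b_n$, let $P=\{i: b_i(M)>0\}$, and let $D_j$ be the set of items that $b_j$ values positively. The mechanism $\cM$ has three cases.

\begin{description}
\item[Case I:] $|P|\le1$. Give all items to the agent in $P$, or to agent $1$ if $P$ is empty.
\item[Case II:] $P=\{i,j\}$, where $b_i(M)<b_j(M)$ and $b_i(M\setminus D_j)\ge s_i(b_i)$. Give $D_j$ to $j$ and $M\setminus D_j$ to $i$.
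\item[Case III:] Otherwise, return $\cM^*(b_1,\dots,b_n)$.
\end{description}

\begin{theorem}\label{thm:nom}
If $s_1,\dots,s_n$ are self-maximizing, then $\cM$ is NOM and always returns an acceptable allocation.
\end{theorem}

\begin{proof}
In Case~I every agent gets all the items that she values positively, which is acceptable. In Case~II the same holds for every agent except $i$, whose bundle is tested explicitly. In Case~III the allocation is acceptable by the assumption on $\cM^*$.

Fix an agent $i$ with valuation $v$, and let $g=\min_{S\in\Acc(v)}v(S)$. An honest report always gives her at least $g$. Consider any report $b$. Since $s_i$ is self-maximizing, some $S\in\Acc(b)$ has $v(S)\le g$. If $S=M$, no outcome is worth more than $g$. Otherwise, let another agent $j$ report $0$ for the items in $S$ and $b(M)+1$ for each other item, and let all remaining agents report zero. If $b(M)=0$, Case~I gives $i$ nothing. If $b(M)>0$, Case~II gives her exactly $S$. Either way she gets at most $g$, which proves inequality~(1) of Definition~\ref{def:nom}.

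Inequality~(2) is trivial if $v(M)=0$. Otherwise, when $i$ is honest and everyone else reports zero, she receives all of $M$, and no report can do better.
\end{proof}

We apply Theorem~\ref{thm:nom} to the shares of Theorem~\ref{thm:main}. For general $n$ we use the polynomial-time $7/9$-MMS algorithm of Huang and Zhou~\cite{HZ25}.

\begin{corollary}\label{cor:nom}
For every $\eps>0$ there is a deterministic polynomial-time NOM mechanism that returns $(7/9-\eps)$-MMS allocations. For every fixed $n$ there is one that returns $(\rho_n-\eps)$-MMS allocations.
\end{corollary}

For three agents, and for every sufficiently large $n$, this exceeds what any mechanism that is truthful in expectation can guarantee ex-post~\cite{BFr26}.

\section{Chores and Unequal Entitlements}\label{sec:ext}

The same templates serve two other settings. We defer both proofs to Appendix~\ref{app}.

For \emph{chores}, each agent has an additive cost $c\in\mathbb{R}_{\ge0}^m$, and $\MMS(c)=\min_{(P_1,\dots,P_n)}\max_kc(P_k)$. An allocation is $\alpha$-MMS if each agent's cost is at most $\alpha\cdot\MMS(c)$. Here $\Acc(c)=\{S:c(S)\le s(c)\}$, and a share is self-maximizing if $\max_{S\in\Acc(c)}c(S)\le\max_{S\in\Acc(b)}c(S)$ for all $c$ and $b$.

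\begin{theorem}\label{thm:chores}
Fix $\eps\in(0,1)$ and a rational $\alpha\ge1$ such that $\alpha$-MMS allocations of additive chores always exist. There is a feasible, self-maximizing and polynomial-time computable share with $s(c)\le(1+\eps)\alpha\cdot\MMS(c)$ for all $c$.
\end{theorem}

One may take $\alpha=13/11$~\cite{HS23}.

Next, consider goods, and let agent $i$ have an \emph{entitlement} $\beta_i>0$, where $\sum_i\beta_i=1$. A share now depends on the valuation and the entitlement. The AnyPrice share $\APS(v,\beta)$~\cite{BEF21} is the largest $\mu$ for which some random bundle always has value at least $\mu$, and contains each item with probability at most $\beta$. An allocation is $\alpha$-APS if every agent gets at least $\alpha$ times her AnyPrice share.

\begin{theorem}\label{thm:aps}
Fix $\eps\in(0,1)$ and a rational $\alpha>0$ such that $\alpha$-APS allocations exist for all additive valuations and all entitlements. There is a feasible, self-maximizing and polynomial-time computable share with $s(v,\beta)\ge(1-\eps)\alpha\cdot\APS(v,\beta)$ for all $v$ and $\beta$. It is non-decreasing in $\beta$, and an acceptable allocation can be found with one call to any $\alpha$-APS algorithm.
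\end{theorem}

There is a polynomial-time algorithm for $\alpha=3/5$~\cite{BEF21}. With Theorem~\ref{thm:nom}, it gives a polynomial-time NOM mechanism that returns $(3/5-\eps)$-APS allocations.

\section{Submodular Valuations}\label{sec:sub}

We now consider monotone submodular valuations $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$, accessed through value queries. The definitions of shares are unchanged.

Without incentives, two agents have a simple good share, namely $s(v)=\frac12\min_{j}v(M\setminus\{j\})$. It takes $m$ queries to compute. It is $\frac12$-dominating, since one part of any bipartition avoids $j$. It is also feasible, by a standard argument. By~\cite{LMMS04} there is an allocation in which each agent either holds all of $M$, or values her bundle $A$ at least as much as $M\setminus(A\cup\{j\})$ for some $j\notin A$. In the latter case, subadditivity gives $v(M\setminus\{j\})\le2v(A)$.

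Self-maximization changes the picture completely.

\begin{theorem}\label{thm:sub}
Let $s$ be a feasible, self-maximizing and $\rho$-dominating share for submodular valuations, where $\rho\lfloor m/n\rfloor\ge2$. Every deterministic algorithm that computes $s$ makes at least
\[\exp\left(\frac{(\rho\lfloor m/n\rfloor-1)^2}{2m}\right)\]
value queries on some valuation whose values have $O(m^2)$ bits. In particular, for fixed $n$, polynomially many queries allow only $\rho=O(\sqrt{\log m/m})$.
\end{theorem}

\begin{proof}
We use the known fact that a sufficiently concave transformation makes a strictly increasing set function submodular (see, e.g.,~\cite{CE09}). For a monotone function $\ell:2^M\to\{0,\dots,m\}$ with $\ell(\emptyset)=0$, let
\[r(S)=(m+1)\ell(S)+|S|,\qquad v_\ell(S)=1-2^{-r(S)}.\]
Adding an item increases $r$ by at least $1$. So every marginal value at $S$ lies in $[2^{-r(S)-1},2^{-r(S)})$, and every marginal value at a strict superset of $S$ is below $2^{-r(S)-1}$. Thus $v_\ell$ is monotone and submodular.

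\emph{Acceptable bundles must be large.} Let $v^*$ be the valuation given by $\ell(S)=|S|$. Then $v^*(S)=f(|S|)$, where $f(k)=1-2^{-(m+2)k}$ is strictly increasing. Let $k$ be the smallest size of a bundle in $\Acc(v^*)$. The report $b(S)=|S|$ has maximin share $\lfloor m/n\rfloor$, so every bundle in $\Acc(b)$ has at least $\rho\lfloor m/n\rfloor$ items. Since $s$ is self-maximizing, $k\ge\rho\lfloor m/n\rfloor\ge2$. By the choice of $k$, we have $s(v^*)>f(k-1)$.

\emph{Only queried bundles matter.} Let $\cQ$ be the family of bundles that the algorithm queries on $v^*$. Let $\ell(S)$ now be the largest size of a member of $\cQ\cup\{\emptyset\}$ that is contained in $S$. Then $v_\ell$ agrees with $v^*$ on $\cQ$, so $s(v_\ell)=s(v^*)$. If $\ell(S)\le k-2$, then $r(S)\le(m+1)(k-2)+m<(m+2)(k-1)$, and so $v_\ell(S)<f(k-1)$. Hence every bundle in $\Acc(v_\ell)$ contains a member of $\cQ'=\{T\in\cQ:|T|\ge k-1\}$.

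\emph{Feasibility needs many of them.} Let $\pi$ be a permutation of $M$. Give agent $1$ the valuation $v_\ell$, give agent $2$ the same valuation with the items renamed by $\pi$, and give the other agents arbitrary valuations. The share is feasible and invariant under renaming, so there are $T,T'\in\cQ'$ with $T\cap\pi(T')=\emptyset$. For a fixed pair $T,T'$ and a uniformly random $\pi$, this event has probability at most
\[\Big(1-\frac{k-1}{m}\Big)^{k-1}\le e^{-(k-1)^2/m}.\]
Some pair works for every $\pi$, so the union bound gives $|\cQ|^2e^{-(k-1)^2/m}\ge1$. The theorem follows.
\end{proof}

\appendix
\section{Missing proofs}\label{app}

We keep $q$, $\gamma$, $\Gamma$ and $\cW$ as in Section~\ref{sec:main}. Note that $q\ge8$.

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
The approximation scheme of Hochbaum and Shmoys~\cite{HS87} for makespan on identical machines computes, deterministically and in polynomial time, a number $\tilde\mu(w)$ with $\MMS(w)\le\tilde\mu(w)\le\gamma\MMS(w)$. Let $\tau(w)=\alpha\tilde\mu(w)$, and define
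\[\psi(u,\tau,c)=\max\{c(S):u(S)\le\tau\},\qquad s(c)=\min_{w\in\cW}\psi(w,\tau(w),c\dn).\]
Passing to complements gives $\psi(u,\tau,c)=c(M)-\varphi(u,u(M)-\tau,c)$. So $s$ is computable as in Lemma~\ref{lem:count}, and Lemma~\ref{lem:swap} gives $\psi(u,\tau,c)\ge\psi(u\dn,\tau,c\dn)$.

Define the proxy $(u^b,\tau^b)$ as before, using a minimizing template. Every $S$ with $u^b(S)\le\tau^b$ lies in $\Acc(b)$. Thus an $\alpha$-MMS allocation for the proxies is acceptable, and $s$ is feasible. It is self-maximizing because
\[\max_{S\in\Acc(b)}c(S)\ \ge\ \psi(u^b,\tau^b,c)\ \ge\ \psi((u^b)\dn,\tau^b,c\dn)\ \ge\ s(c)\ \ge\ \max_{S\in\Acc(c)}c(S).\]

It remains to bound $s(c)$. Assume that $c$ is non-increasing and that $\mu=\MMS(c)>0$, since otherwise $c=0$ and $s(c)=0$. Every chore costs at most $\mu$. Let $x_j=\lceil qm\,c_j/\mu\rceil\le qm$ and $z_j=\lceil x_j\rceil_\Gamma\le2qm$. Take a partition with $c(P_k)\le\mu$ for all $k$. Then $x(P_k)\le qm+m=\gamma qm$, so $z(P_k)\le\gamma^2qm$.

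Let $h$ be the number of entries of $z$ that exceed $m$. Set $w_j=z_j$ for $j\le h$. For $r\in[m-h]$ with $y_k<r\le y_{k+1}$, set $w_{h+r}=z_{h+y_k+1}$. Then $w$ is a template, and $w_j\ge z_j\ge qm\,c_j/\mu$ for all $j$. If $y_k<t\le y_{k+1}$ and $t\le m-h$, then~\eqref{eq:grid} gives $t/\gamma\le y_k+1$, and hence $w_{h+\lceil t\rceil}\le z_{h+\lceil t/\gamma\rceil}$. Integrating shows that the tail of $w$ has total cost at most $\gamma$ times that of $z$. Therefore
\[w(M)\ \le\ \gamma z(M)\ \le\ n\gamma^3qm\ \le\ n(q+4)m .\]

Start from the bundles $P_k\cap[h]$, each of which has $w$-cost at most $\gamma^2qm\le(q+4)m$. Add the tail items one at a time, always to a bundle of least $w$-cost. That bundle costs at most $w(M)/n$, and the item costs at most $m$. Hence $\MMS(w)\le(q+5)m$, and $\tau(w)\le\alpha\gamma(q+5)m\le\alpha(q+7)m$. Every $S$ with $w(S)\le\tau(w)$ thus has $c(S)\le(1+7/q)\alpha\mu\le(1+\eps)\alpha\mu$.
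\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aps}]
The APS of an additive valuation with integer values can be computed in pseudo-polynomial time~\cite{BEF21}, and hence in polynomial time for a template. Define $s(v,\beta)$ by~\eqref{eq:share}, with the thresholds $\tau(w)=\alpha\cdot\APS(w,\beta)$. These thresholds are non-decreasing in $\beta$, and therefore so is $s$. Computability, self-maximization and feasibility follow exactly as in Theorem~\ref{thm:main}, using an $\alpha$-APS allocation for the proxies.

For domination, let $v$ be non-increasing with $\mu=\APS(v,\beta)>0$. Construct $z$, $h$ and $w$ from $v$ and $\mu$ as in the proof of Lemma~\ref{lem:round}. The bound $w_j\le qm\,v_j/\mu$ and the statements~\eqref{eq:value} and~\eqref{eq:stretch} hold for any $\mu>0$. So it suffices to show that $\APS(w,\beta)\ge(q-4)m$, which gives $s(v,\beta)\ge(1-4/q)\alpha\mu$.

Let $S$ be a random bundle that always satisfies $v(S)\ge\mu$ and contains each item with probability at most $\beta$. Define $f\in[0,1]^m$ as follows. For $j\le h$, let $f_j$ be the indicator of $j\in S$. For $r\in[m-h]$, let $f_{h+r}$ be the length of the set
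\[\{t\in(r-1,r]:\ h+\lceil\gamma t\rceil\in S\}.\]
Then $\mathbb{E}[f_j]\le\beta$ for every $j$. By~\eqref{eq:stretch} and~\eqref{eq:value},
\[\sum_jw_jf_j\ \ge\ z(S\cap[h])+z(S\setminus[h])/\gamma\ \ge\ (q-3)m .\]

Given $S$, consider the polytope of vectors in $[0,1]^m$ that agree with $f$ on the head and have the same inner product with $w$. It contains $f$. Each of its vertices has at most one fractional coordinate, which lies in the tail. Sample a vertex from a distribution with mean $f$, and set its fractional coordinate, if any, to zero. This loses at most $m$ in $w$-value. The result is a random bundle that always has $w$-value at least $(q-4)m$, and contains each item $j$ with probability at most $\mathbb{E}[f_j]\le\beta$. Hence $\APS(w,\beta)\ge(q-4)m$.
\end{proof}

\end{document}
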